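\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Extremal Families for the Erd\H{o}s--Kleitman Problem:\\
The Frankl--Kupavskii Conjecture for Every $s$ and Large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e(n,s)$ denote the size of a largest family of subsets of $[n]$ without $s$ pairwise disjoint members. Frankl and Kupavskii conjectured that for $n=(m+1)s-\ell$ and $1\le\ell\le\lceil s/2\rceil$ the maximum is attained by
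\[
\Pc(m,s,\ell)=\{F\subseteq[n]:|F|+|F\cap[\ell-1]|\ge m+1\}.
\]
For $\ell\ge3$, the known results either have $m\le2$ or need $s$ to be large in terms of $m$.

We prove the conjecture for every $s$ and all sufficiently large $n$, and show that for $\ell\ge3$ the extremal family is unique up to relabelling. For each fixed $s$ and large $n$, the value of $e(n,s)$ is therefore known in more than half of the residue classes modulo $s$, compared with three classes before. The main new tool is an absorption lemma which turns a non-uniform family into a uniform one, to which the recent Erd\H{o}s matching theorem for large $n$ applies.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. An \emph{$s$-matching} consists of $s$ pairwise disjoint sets, and $\nu(\F)$ is the largest $s$ for which $\F$ contains one. The Erd\H{o}s--Kleitman problem is to determine
\[
e(n,s)=\max\{|\F|:\F\subseteq2^{[n]},\ \nu(\F)<s\}.
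\]
A family attaining this maximum is \emph{extremal}. The uniform version of the question is the Erd\H{o}s Matching Conjecture. Chi, Sun and Wang \cite{CSW} proved it for fixed uniformity and large $s$. Iarovikova, Koshelev, Kupavskii, Noskov, Shubin, Sokolov, Terekhov and Tian \cite{EMC} then proved it for all large $n$.

The non-uniform problem depends on the residue of $n$, so we write $n=ms+c=(m+1)s-\ell$ with $1\le\ell\le s$. Kleitman \cite{Kl} solved the cases $\ell=1$ and $\ell=s$ in 1968. The case $\ell=2$ is covered by the work of Frankl and Kupavskii \cite{FK17,FK19}. For general $\ell$ they considered
\[
\Pc(m,s,\ell)=\{F\subseteq[n]:|F|+|F\cap[\ell-1]|\ge m+1\},
\]
which has no $s$-matching because $n+\ell-1<s(m+1)$.

\begin{conjecture}[Frankl--Kupavskii \cite{FK17}]\label{conj}
If $s\ge2$, $m\ge1$ and $1\le\ell\le\lceil s/2\rceil$, then $e(n,s)=|\Pc(m,s,\ell)|$.
\end{conjecture}

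They proved this for $s\ge(m+3)\ell+3$. Kupavskii and Sokolov determined $e(n,s)$ for $n\le3s$ \cite{KS1}, and treated $\ell\le(1/2-o(1))s$ for fixed $m$ and large $s$ \cite{KS2}. Chi and Wang \cite{CW1} proved Conjecture~\ref{conj} for fixed $m$ and large $s$. Further extremal families, for larger $\ell$, were found in \cite{KS3,CW2,CW3}. Finally, Chi, Kupavskii, Sokolov and Wang \cite{CKSW} determined $e(n,s)$ for all residues when $s\ge s_0(m)$.

For a given $s$, the results of the last paragraph reach only finitely many $n$. When $s$ is fixed and $n$ grows, the only solved classes we know of are $\ell=1,2,s$. We prove Conjecture~\ref{conj} in this regime, with no assumption that $s$ is large.

\begin{theorem}\label{thm:main}
For every $s\ge5$ there is $m_0(s)$ with the following property. If $m\ge m_0(s)$, $3\le\ell\le\lceil s/2\rceil$ and $n=(m+1)s-\ell$, then $e(n,s)=|\Pc(m,s,\ell)|$, and every extremal family is a relabelling of $\Pc(m,s,\ell)$.
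\end{theorem}

Together with the cases $\ell\le2$, this gives Conjecture~\ref{conj} for every $s\ge2$ and all large $n$. In the same range it confirms the meta-conjecture of \cite{FK17}, that a weighted family is extremal, and the formula conjectured in \cite{CW3}. We do not settle the residues $\lceil s/2\rceil<\ell<s$, and we obtain no explicit value of $m_0(s)$. The proof uses the main theorem of the preprint \cite{EMC}, including its cases with small $s$.

Here is an outline. Let $\F$ be shifted and extremal. Applied directly to the $m$-th layer of $\F$, the Erd\H{o}s matching theorem is far from tight. We first add to that layer those $m$-sets which contain one of a few random points and can be extended to members of $\F$. The enlarged family still has no $s$-matching, and now the bound is tight for $\Pc(m,s,\ell)$ (Lemma~\ref{lem:absorb}).

This leaves a small possible gain in the layers below $m$. To exclude it, we apply Lemma~\ref{lem:absorb} again in the complement of each typical member of $\F$. The density of missing sets in the complement of a random set is nearly a sum of independent random variables, and the lemma bounds this sum from below pointwise. Shiftedness makes the summands small. These facts are compatible only if $\F$ is close to $\Pc(m,s,\ell)$, and an exact local comparison finishes the proof. For $s\le8$ we get the closeness from a variance calculation.

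Several ingredients are borrowed. Averaging over random partitions goes back to \cite{Kl}, and the connection between matchings and sums of independent random variables to \cite{AFH}. Claim~\ref{cl:coef} uses Frankl's argument for nested families \cite{Fr13}. Section~\ref{sec:small} is an explicit argument in the style of Friedgut, Kalai and Naor \cite{FKN} and Kindler and Safra \cite{KiS}.

Section~\ref{sec:prelim} contains the tools. Section~\ref{sec:red} deduces Theorem~\ref{thm:main} from a closeness statement, Theorem~\ref{thm:close}, which is proved in Section~\ref{sec:close}.

\section{Preliminaries}\label{sec:prelim}

Fix $s$ and $\ell$ as in Theorem~\ref{thm:main}, and let $m\to\infty$. Put
\[
t=\ell-1,\quad q=s-1,\quad p=\frac1s,\quad b=1-p,\quad a=1-\frac1q,\quad w=\frac1{q-1}.
\]
Then $2\le t\le q/2$, $c=q-t$ and $1+w=1/a$. Let $L=[t]$, $Y=[n]\setminus L$ and $\Pc=\Pc(m,s,\ell)$. We write $z_+=\max\{z,0\}$ and $z_-=(-z)_+$. All norms are $L^2$ norms.

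\begin{theorem}[\cite{EMC}]\label{thm:emc}
There is $N_0$ such that if $N\ge\max\{N_0,uk\}$ and $\G\subseteq\binom{[N]}k$ has $\nu(\G)<u$, then
$|\G|\le\max\bigl\{\binom Nk-\binom{N-u+1}k,\binom{uk-1}k\bigr\}$.
\end{theorem}

\begin{lemma}[Absorption]\label{lem:absorb}
Fix $u\ge3$ and $0\le h\le d<u$, and let $\theta=u/(u-1)$. Let $|V|=um+d$ and $\G\subseteq2^V$ with $\nu(\G)<u$. For $A\in\binom Vm$, let $r(A)$ count the $v\in V\setminus A$ with $A\cup\{v\}\notin\G$. Give $A$ weight $0$ if $A\in\G$. Otherwise give it weight $\theta^{\min\{r(A),h\}}$ if $r(A)\le\sqrt m$, and weight $\theta^d$ if $r(A)>\sqrt m$. Then the average weight is at least
\[
\theta^d\min\{\theta^{1-u},\,1-\theta^{-h-1}\}-o(1).
\]
If $u\ge5$ and $h\ge\lceil u/2\rceil-1$, the minimum equals $\theta^{1-u}$.
\end{lemma}

\begin{proof}
Choose distinct random points $z_1,\ldots,z_d,v_{h+1},\ldots,v_d$, and let $V'=V\setminus\{v_{h+1},\ldots,v_d\}$. Let $\G'$ consist of the $m$-sets $A\subseteq V'$ of at least one of three types:
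\begin{enumerate}
\item $A\in\G$;
\item $z_i\in A$ for some $i$ with $r(A)<i\le h$;
\item $z_i\in A$ and $A\cup\{v_i\}\in\G$ for some $i>h$.
\end{enumerate}
Suppose that $\G'$ has a $u$-matching. It leaves $h$ points of $V'$ unused, and its sets of types 2 and 3 have distinct indices. Add $v_i$ to each set of type 3. Go through the sets of type 2 in decreasing order of index. The set with index $i$ finds at least $i$ unused points, and one of them extends it to a member of $\G$. This produces a $u$-matching in $\G$. Hence $\nu(\G')<u$.

By Theorem~\ref{thm:emc}, a uniform $A\in\binom{V'}m$ lies outside $\G'$ with probability at least $\min\{\theta^{1-u},1-\theta^{-h-1}\}-o(1)$. The set $A$ is also uniform in $\binom Vm$. Given $A$, the events $z_i\in A$ are asymptotically independent with probability $1/u$, and each $v_i$ is uniform outside $A$. So $\Pr(A\notin\G'\mid A)$ is at most $\theta^{-d}$ times the weight of $A$, plus $o(1)$.

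The last assertion is immediate for $u=5,6,7$. For $u\ge8$ it follows from $e^{-1/2}+(7/8)^7<1$.
\end{proof}

A function on sets is \emph{left-decreasing} if replacing an element by a smaller one never increases its value. A family is \emph{shifted} if the indicator of its complement is left-decreasing.

Let $|V|=sm+O(1)$, and give $\binom Vm$ the uniform measure. We use the standard orthogonal decomposition $f=\sum_df_d$ by degree; see \cite{Fi,GM}. Let $Kf(B)$ be the average of $f$ over the $m$-sets disjoint from $B$. Then $Kf_d=\lambda_df_d$, where $\lambda_d$ has sign $(-1)^d$, $\lambda_1=-1/q+o(1)$ and $|\lambda_d|\le|\lambda_1|^d$. If $x_i$ indicates that $i$ is in the set, then $f_1=\sum_i\beta_i(x_i-p)$ with $\sum_i\beta_i=0$. For $\|f\|=O(1)$ we have
\[
\|f_1\|^2=pb\sum_i\beta_i^2+o(1),\qquad b\beta_i=\E[f\mid x_i=1]-\E f+o(1).
\]
We need four more facts.

\begin{itemize}
\item[(S1)] If $B,C$ are random disjoint sets of prescribed sizes $m+O(1)$, then $\Var\E[f(C)\mid B]\le(q^{-2}+o(1))\Var f$. This is the corresponding singular value bound for two different layers.
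\item[(S2)] If $f$ is left-decreasing, then $\beta_i$ is nondecreasing in $i$. By Chebyshev's sum inequality, $\langle f_1,f_1'\rangle\ge0$ for any two such functions.
\item[(S3)] Swapping a random element of a random set of size $m+O(1)$ with a random non-element changes its membership in a shifted family with probability $o(1)$. Indeed, for the pair $i,j$ this probability is $O(|\beta_i-\beta_j|)$, and $\sum\beta_i^2=O(1)$. The same bound on $\sum\beta_i^2$, applied in the complement of $B$, shows that for bounded $f$ the average $Kf(B)$ changes by $o(1)$ in probability when $O(1)$ random points are added to or removed from $B$.
\item[(S4)] Up to an error $o(1)$ in norm, the $x_i$ in $f_1$ may be replaced by independent Bernoulli$(p)$ variables. To see this, couple the two random sets so that they differ in $O(\sqrt m)$ uniformly chosen points on average, and use $\sum\beta_i=0$.
\end{itemize}

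\begin{lemma}\label{lem:linear}
Let $Z=\sum_i\beta_i(x_i-p)$, where the $x_i$ are independent Bernoulli$(p)$ variables and $p\le1/9$. Let $V=\Var Z$, and let $\beta\ge0$ satisfy $b\beta_i\le\beta$ for all $i$.
\begin{enumerate}
\item[(i)] If an event $X$ has probability $x>0$, then
\[
\E[Z\mid X]\le\sqrt{2V\log(1/x)}+\tfrac13\beta\log(1/x).
\]
\item[(ii)] Let $\Lambda=\mu+Z+R$, with $R$ orthogonal to $1$ and $Z$. If $V>0$, $0<v\le2$ and $v\beta^2\le V$, then
\[
\sqrt{vV}\le\mu+\sqrt{e^v-1-v}\,\|R\|+\sqrt{e^v-1}\,\|\Lambda_-\|+\E\Lambda_-.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<\theta<3/\beta$ we have $\log\E e^{\theta Z}\le\theta^2V/(2-2\beta\theta/3)$. For the terms with $\beta_i\ge0$ this is Bernstein's bound. A term with $\beta_i<0$ contributes at most $\theta^2pb\beta_i^2/2$, since tilting lowers the variance of $x_i$. By Jensen's inequality, $\theta\E[Z\mid X]\le\log(1/x)+\log\E e^{\theta Z}$. Now optimize over $\theta$.

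(ii) Put $\theta=\sqrt{v/V}$ and $\omega=\prod_i(1-\theta\beta_i(x_i-p))$. The factors are nonnegative, because $\theta\beta\le1$ and $\theta p|\beta_i|\le\sqrt{2p/b}<1$. We have $\E\omega=1$, $\E[\omega Z]=-\sqrt{vV}$ and $\E\omega^2\le e^v$. Consequently $\|\omega-1\|^2\le e^v-1$ and $\|\omega-1+\theta Z\|^2\le e^v-1-v$. Apply the Cauchy--Schwarz inequality to both sides of
\[
\mu-\sqrt{vV}+\langle\omega-1+\theta Z,R\rangle=\E[\omega\Lambda]\ge-\E\Lambda_--\langle\omega-1,\Lambda_-\rangle.\qedhere
\]
\end{proof}

\section{Reduction to families close to $\Pc$}\label{sec:red}

Given $\F\subseteq2^{[n]}$ and $S\subseteq L$, let $\delta_S$ be the proportion of the $m$-sets $A$ with $A\cap L=S$ that are not in $\F$. Write $\delta_i=\delta_{\{i\}}$. Let $\eta_0$ be the proportion of the $(m+1)$-subsets of $Y$ that are not in $\F$. Put
\[
\Delta=\sum_{i\in L}\delta_i,\qquad D=\Delta+q\eta_0,\qquad
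\Theta=w\sum_{j=0}^t\binom tjq^{-2j}\Bigl(t-j+\frac{(c+j)^2}{q^2}\Bigr).
\]
Note that $D=0$ for $\Pc$.

\begin{theorem}\label{thm:close}
Along every sequence of shifted, upward closed extremal families with $m\to\infty$, we have $\limsup D<1-\sqrt\Theta$.
\end{theorem}

\subsection{The local comparison}

\begin{lemma}\label{lem:local}
Fix $D_0<1-\sqrt\Theta$ and let $m$ be large. If $\F$ is upward closed, $\nu(\F)<s$ and $D\le D_0$, then $|\F|\le|\Pc|$, with equality only for $\F=\Pc$.
\end{lemma}

We prove the lemma in Section~\ref{sec:local}, after using it.

\subsection{Closing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:close} and Lemma~\ref{lem:local}]
Let $\F$ be extremal, and assume first that $\emptyset\notin\F$. Shifting preserves size and does not increase the matching number \cite{Fr87}, so a sequence of shifts turns $\F$ into a shifted extremal family. That family is upward closed, since its upward closure has no $s$-matching either. For large $m$ it equals $\Pc$, by Theorem~\ref{thm:close} and Lemma~\ref{lem:local}.

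We undo the shifts one at a time, as in \cite[Lemma 3]{EMC}. Suppose that the $(i\leftarrow j)$-shift takes $\G$, with $\nu(\G)<s$, to the copy of $\Pc$ with centre $L'$. Call $|A|+|A\cap L'|$ the weight of $A$. The shift changed nothing unless $i\in L'$ and $j\notin L'$. In that case, for every $A\subseteq[n]\setminus\{i,j\}$ of weight $m-1$, the family $\G$ contains exactly one of $A\cup\{i\}$ and $A\cup\{j\}$. On all other sets it agrees with the copy of $\Pc$.

Suppose that two disjoint such sets $A,A'$ make different choices. The complement of $A\cup A'\cup\{i,j\}$ has weight $(s-2)(m+1)$ and splits into $s-2$ members of $\G$, which gives an $s$-matching. So disjoint sets make the same choice. Each such $A$ is disjoint from an $(m-1)$-set avoiding $L'\cup\{j\}$, and these sets form a connected Kneser graph. Thus all choices agree, and $\G$ is a copy of $\Pc$. By induction, so is $\F$.

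Finally, if $\emptyset\in\F$, replace it by a singleton not in $\F$, as in \cite{CW3}. The result is extremal, so it is a copy of $\Pc$. This is impossible, because $\Pc$ contains no singleton.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}

Let $H=\Delta+q^2\eta_0$. The sets counted by the $\delta_i$ and by $\eta_0$ belong to $\Pc$, so
\begin{equation}\label{eq:missing}
|\Pc\setminus\F|\ge(1-o(1))\frac Hq\binom{|Y|}m.
\end{equation}
Fix $S\subseteq L$ with $|S|=j$, and let $B\in\binom Y{m-2j}$. Let $\delta_i(B)$ and $\eta_0(B)$ be the corresponding proportions among sets disjoint from $B$. Split $Y\setminus B$ at random into $t-j$ sets of size $m-1$ and $c+j$ sets of size $m+1$. Add the points of $L\setminus S$ to the former, one to each. If $S\cup B\in\F$, then one of these $s-1$ sets is not in $\F$. Hence
\[
Z(B):=\sum_{i\in L\setminus S}\delta_i(B)+(c+j)\eta_0(B)\ge1.
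\]
For random $B$ we have $\E Z\le D$. By (S1) and the Cauchy--Schwarz inequality,
\begin{align*}
\Var Z&\le\frac{1+o(1)}{q^2}\Bigl(\sqrt{(t-j)\Delta}+(c+j)\sqrt{\eta_0}\Bigr)^2\\
&\le\frac{1+o(1)}{q^2}\Bigl(t-j+\frac{(c+j)^2}{q^2}\Bigr)H.
\end{align*}
So $\Pr(S\cup B\in\F)\le\Var Z/(1-D_0)^2$. As $\F$ is upward closed, the same bound holds for every smaller size of $B$. There are $(1+o(1))qw\,q^{-2j}\binom{|Y|}m$ subsets of $Y$ with at most $m-2j$ elements. Summing over $S$ gives
\[
|\F\setminus\Pc|\le\frac{\Theta+o(1)}{(1-D_0)^2}\cdot\frac Hq\binom{|Y|}m.
\]
If $H>0$, this is smaller than \eqref{eq:missing}. If $H=0$, then $\F\subseteq\Pc$.\qed

\section{Closeness of shifted extremal families}\label{sec:close}

We prove Theorem~\ref{thm:close}. Pass to a subsequence along which $D$ tends to its upper limit and all the numerical quantities below converge. From now on these symbols denote their limits, and we omit $o(1)$ terms. An inequality holds \emph{almost surely} if it holds up to $o(1)$ with probability $1-o(1)$.

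\subsection{The level of a set}

For an $m$-set $A$, let $A^j$ be a uniformly random subset or superset of $A$ of size $m+1-j$. The \emph{level} $g(A)$ is the largest $j$ with $\Pr(A^j\in\F\mid A)\ge1/2$. We truncate $g$ to $[-J,J]$, where $J\to\infty$ slowly. Thus $g(A)\ge1$ exactly when $A\in\F$.

Let $A$ be uniform. Two choices of $A^j$ differ by boundedly many random swaps. So by (S3), for each fixed $j$ the events $g(A)\ge j$ and $A^j\in\F$ agree almost surely. The level function of $\Pc$ is $g_*(A)=|A\cap L|$, with limit law $\operatorname{Bin}(t,p)$. Put $\varepsilon_j=\Pr(g<j)-\Pr(g_*<j)$. Since $|\F|\ge|\Pc|$ and $\binom n{m+1-j}/\binom nm\to q^{1-j}$, Fatou's lemma gives
\begin{equation}\label{eq:size}
\sum_jq^{1-j}\varepsilon_j\le0.
\end{equation}
In particular, $g$ has an exponentially small lower tail.

If $A_1,\ldots,A_s$ are random disjoint $m$-sets, then almost surely
\begin{equation}\label{eq:sum}
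g(A_1)+\cdots+g(A_s)\le t.
\end{equation}
Indeed, for fixed integers $j_i$ with sum $t+1$, the sizes $m+1-j_i$ add up to $n$. We may then couple the sets $A_i^{j_i}$ to be disjoint, and they cannot all lie in $\F$. It follows that the upper tail of $g$ is exponentially small too. We let $J$ grow so slowly that the moments of $g$ converge to those of its limit law.

Define
\[
\gamma=\varepsilon_1,\quad\eta=\Pr(g<0),\quad\sigma=tp-\E g,\quad
\sigma_*=\sum_{j=3}^t(1-q^{2-j})\Pr(g_*\ge j).
\]
Then $\sum_j\varepsilon_j=\sigma$, and $\sigma\ge0$ by \eqref{eq:sum}. So \eqref{eq:size} says that $\sum_j(q^{2-j}-1)\varepsilon_j+\sigma\le0$. We have $\varepsilon_j\le\Pr(g_*\ge j)$ for all $j$, and $\varepsilon_j=-\Pr(g\ge j)$ for $j>t$. Dividing by $q-1$, we obtain
\begin{equation}\label{eq:budget}
\gamma+s\eta+\sum_{k\ge2}q^k\Pr(g\le-k)+w\bigl(\sigma+a\E(g-t)_+\bigr)\le w\sigma_*.
\end{equation}

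Let $X=\F\cap\binom Ym$, and let $x=1-\delta_\emptyset$ be its density. Put
\[
G(z)=\sum_{\emptyset\ne T\subseteq L}z^{|T|}\delta_T,\qquad G=G(1/q),\qquad\gamma_0=w\sigma_*/b^t.
\]
Then $\gamma=b^t(G-x)$ and $\eta_0\le\eta/b^t$. Hence
\begin{equation}\label{eq:GD}
G\le x+\gamma_0-s\eta/b^t,\qquad D\le q(G+\eta_0)\le q(x+\gamma_0).
\end{equation}

\subsection{Constants and estimates}

Let $h=\lceil s/2\rceil-1$ and $h'=\lceil q/2\rceil-1$, so that $h\le c$ and $h'\le c-1$. Define $r(A)$ as in Lemma~\ref{lem:absorb}, for the family $\F$. For $A\in\binom{[n]}m$ let $\varphi(A)$ indicate that $A\notin\F$, and put
\[
\psi(A)=\begin{cases}a^{-\min\{r(A),h'\}}\varphi(A)&\text{if }r(A)\le\sqrt m,\\ e\,\varphi(A)&\text{otherwise,}\end{cases}
\qquad\kappa=\E(\psi-\varphi).
\]
Since $\F$ is shifted, $r$, $\varphi$, $\psi$ and $\psi-\varphi$ are left-decreasing.

For an $(m+1)$-set $C$, let $N_i(C)$ count the elements of $C$ that have exactly $i-1$ non-elements above them. For uniform $C$ the $N_i$ are independent in the limit, with $\Pr(N_i=k)=bp^k$. By shiftedness, $r(A)\ge i$ exactly when $A$ together with its $i$-th largest non-element is not in $\F$. Each $C$ arises in this way from $N_i(C)$ sets $A$. Therefore
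\[
\Pr(r\ge i)=q\,\E[N_i;\,C\notin\F].
\]
The average of the $N_i$ over $i\le\sqrt m$ is concentrated at $1/q$, so $\Pr(r>\sqrt m)\le\eta$. Put
\[
M=\sum_{i\le h}b^{1-i}N_i+b^{-c}-b^{-h},\qquad M'=\sum_{i\le h'}a^{-i}N_i+e-a^{-h'}.
\]
Lemma~\ref{lem:absorb} with $u=s$ and $d=c$ gives $\E\varphi+\E[M;\,C\notin\F]\ge b^t$. Likewise $\kappa\le\E[M';\,C\notin\F]$. So for every $z\ge0$,
\begin{equation}\label{eq:penalty}
-\gamma\le z\eta+\E(M-z)_+,\qquad\kappa\le z\eta+\E(M'-z)_+.
\end{equation}

The expectations on the right depend only on $s,t,z$. Write
\[
\bar\eta=w\sigma_*+\E(M-q)_+,\qquad
\bar W=\frac{(t+1)\bigl(\sigma_*+(q-1)\E(M-s+\frac1{16})_+\bigr)}{1-q^{-2}},
\]
and $\zeta=\E(M'-q)_+$, $Q=a^{-t}$.

\begin{claim}\label{cl:num}
For $s\le8$ we have the following upper bounds.
\[
\begin{array}{c|cccccc}
(s,t)&(5,2)&(6,2)&(7,2)&(7,3)&(8,2)&(8,3)\\\hline
\bar\eta&.0057&.001&.0007&.001&.0001&.0004\\
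\bar W&.0164&.004&.004&.0125&.001&.008\\
\Theta&.817&.624&.509&.692&.431&.581
\end{array}
\]
For $s\ge9$ we have $\Theta\le.647$, $b^t\ge.6065$, $Q\le1.706$, and
\begin{gather*}
\sigma_*\le\min\{.0164,\ .00084(q-1)\},\qquad w\sigma_*+\E(M-s+3)_+\le.0017\,b^t,\\
\E(M'-8)_+\le.001,\qquad(q-1)\zeta\le.002\min\{1,2^{11-q}\}.
\end{gather*}
\end{claim}

\begin{proof}
For $q\ge8$ we have $\Theta\le w(q/2+1/4)e^{1/(2q)}$, $b^t\ge e^{-1/2}$ and $Q\le(8/7)^4$. Also $\sigma_*\le\E(g_*-2)_+$. This is at most $\binom t3p^3\le q(q-2)(q-4)/(48s^3)$. By the convex order it is also at most its value $\frac52e^{-1/2}-\frac32$ for a Poisson variable of mean $1/2$.

Let $N=N_1+\cdots+N_h$, so that $\Pr(N=k)=\binom{h+k-1}kb^hp^k$. Given $N=k$, all compositions of $k$ are equally likely. By convexity,
\begin{equation}\label{eq:convex}
\E\Bigl(\sum_{i\le h}c_iN_i-z\Bigr)_+\le\sum_k\Pr(N=k)\,\frac1h\sum_{i\le h}(c_ik-z)_+,
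\end{equation}
and the same holds with $h'$.

For $s=5$ we have $M=N_1+\frac54N_2$, and exact summation gives $\E(M-4)_+=.0057$ and $\E(M-\frac{79}{16})_+=.001704$. The other entries of the table follow from \eqref{eq:convex} and the definitions.

For $s=9,10,11$, inequality \eqref{eq:convex} bounds $\E(M-s+3)_+$ by $.00068$, $.00011$, $.00005$ respectively. It bounds $\zeta$ by $.00012$, $.00007$, $.00001$, and $\E(M'-8)_+$ by $.0003$. For $(s,t)=(9,4)$ the first bound improves to $.00039$, and $w\sigma_*\le.00066$. For $s=9$ and $t\le3$ we have $w\sigma_*\le.00018$.

For $s\ge12$, both $M$ and $M'$ are at most $1.65N+1.23$. Moreover,
\[
\Pr(N=5)\le\frac{11\cdot13\cdot15\cdot17\cdot19}{120\cdot24^5}\Bigl(\frac{11}{12}\Bigr)^5\le.00047,
\]
and $\Pr(N=k+1)\le.15\Pr(N=k)$ for $k\ge5$. If $z\ge8$ and $k$ is least with $1.65k+1.23>z$, it follows that
\[
\E(1.65N+1.23-z)_+\le.00047\,(.15)^{k-5}\Bigl(\frac{1.65k+1.23-z}{.85}+.35\Bigr).
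\]
This gives $.001$, $.00043$ and $.00012$ for $z=8,9,10$, and the bound on $\zeta$ for $z=q$. Finally, $w\sigma_*\le.00058$ when $s=12$.
\end{proof}

\subsection{Closing the comparison}

Theorem~\ref{thm:close} follows from the next two claims.

\begin{claim}\label{cl:large}
If $s\ge9$, then $x<.15/q$.
\end{claim}

\begin{claim}\label{cl:small}
If $s\le8$, then $\Pr(g\ne g_*)\le.0271$.
\end{claim}

For $s\ge9$ we have $q\gamma_0\le.031$. So \eqref{eq:GD} gives $D\le.181<1-\sqrt{.647}$.

For $s\le8$ we have $\Pr(g\ne g_*)\ge b^t(G+x+\eta_0)$, and $G+\eta_0\le x+\gamma_0$ by \eqref{eq:GD}. Hence $D\le\frac q2(.0271/b^t+\gamma_0)$. In the six columns of the table this is at most $.085$, $.098$, $.111$, $.132$, $.124$ and $.144$. Each value is smaller than the corresponding $1-\sqrt\Theta$. This proves Theorem~\ref{thm:close}.

\subsection{Proof of Claim~\ref{cl:large}: Removing one member}

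Let $s\ge9$. By Claim~\ref{cl:num}, \eqref{eq:budget} and \eqref{eq:penalty},
\begin{equation}\label{eq:eta}
\gamma_0\le\min\{.0014,\ .031/q\},\qquad3\eta+q^2\Pr(g\le-2)\le.0017\,b^t.
\end{equation}
For $T\subseteq L$ and $B\in\binom Ym$, let $\varphi_T(B)$ and $\psi_T(B)$ be the averages of $\varphi$ and $\psi$ over the $m$-sets $T\cup B'$ with $B'\subseteq B$. These functions, and their difference, are left-decreasing in $B$ and decreasing in $T$. Put
\[
\Phi=\sum_Tw^{|T|}\psi_T,\qquad\Phi^0=\sum_Tw^{|T|}\varphi_T,\qquad\Psi=\Phi-\Phi^0.
\]
For $S\subseteq L$ put
\[
\Lambda_S=(q-1)\Bigl(a^{-|S|}\sum_{T\subseteq L\setminus S}w^{|T|}K\psi_T-1\Bigr),\qquad\Lambda=\Lambda_\emptyset=(q-1)(K\Phi-1).
\]
Thus $a^t(1+w\Lambda_S)$ is the average of $K\psi_T$ when $T$ contains each point of $L\setminus S$ independently with probability $1/q$. In particular, $\Lambda_S\ge\Lambda\ge-(q-1)$.

Write $\Lambda=\mu+\Lambda_1+R$, where $\mu=\E\Lambda$ and $\Lambda_1=-a\Phi_1=\sum_i\beta_i(x_i-p)$. Put
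\[
V=\|\Lambda_1\|^2,\qquad\rho=\|R\|,\qquad\beta=b\max_i\beta_i,\qquad U=\E(\Phi-1)^2.
\]
The eigenvalues of $K$ give
\begin{equation}\label{eq:spectral}
V+q^2\rho^2\le a^2U.
\end{equation}
Let $\pi(T)=p^{|T|}b^{t-|T|}$. Since $1/q>p$, every decreasing function $f$ on $2^L$ satisfies
\begin{equation}\label{eq:compare}
\sum_Tw^{|T|}f(T)\le Q\sum_T\pi(T)f(T).
\end{equation}
In particular, $\E\Psi\le Q\kappa$. Note also that $Qb^t=(1+pw)^t\le\min\{1.066,\ s/q\}$.

\begin{claim}\label{cl:point}
Fix $S\subseteq L$. Let $B$ be uniform, and let $A=S\cup B'$ be an $m$-set with $B'\subseteq B$ uniform. Almost surely, $g(A)\ge0$ implies $\Lambda_S(B)\ge\min\{g(A),t\}$. Moreover, $\|\Lambda_-\|\le.045$ and $\E\Lambda_-\le.0011$. In particular, $\Lambda\ge1$ on $X$ and $x\le\mu+.0011$.
\end{claim}

\begin{proof}
Suppose that $g(A)\ge j$, where $-1\le j\le t$. Almost surely $A^j\in\F$ and $A^j\cap L=S$. The members of $\F$ disjoint from $A^j$ form a family with no $q$-matching on $qm+d$ points, where $d=c-1+j$. Apply Lemma~\ref{lem:absorb} to this family with $u=q$, and with $\min\{d,h'\}$ as the parameter $h$. The weights there are at most $\psi$. By (S3), the average of $\psi$ over the $m$-sets disjoint from $A^j$ is $a^t(1+w\Lambda_S(B))$.

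If $d\ge h'$, this average is at least $a^{t-j}$, and so $\Lambda_S\ge((1+w)^j-1)/w\ge j$. This covers all $j\ge0$. Otherwise $j=-1$, and the average is at least $\min\{a^{t+1},a^{2-c}-a\}$. With $z=a^{1-q/2}$, we get
\[
\Lambda_S\ge-\max\{1,(q-1)(1+z-z^2)\}\ge-1.86.
\]
For $8\le q\le15$ the last step is a direct evaluation, with largest value $1.852$ at $q=8$. For $q\ge16$ use $z\ge\sqrt e\,(1-3w/4)$, which gives $z^2-z\ge1.069-2.85w$.

By \eqref{eq:eta}, it follows that $\|\Lambda_-\|^2\le1.86^2\cdot.0017/3$ and $\E\Lambda_-\le1.86\cdot.0017/3$.
\end{proof}

\begin{claim}\label{cl:coef}
We have $\mu\le1.3x+.03$ and
\[
\beta\le a\min\{2x+2\gamma_0+w(\mu-x),\ 2\mu+.005,\ 1.056-1.85\mu\}.
\]
\end{claim}

\begin{proof}
Write $\mu=\varepsilon+y$, where $\varepsilon=(q-1)(G(w)-G)$ and $y=(q-1)(G-x+\E\Psi)$. By \eqref{eq:GD}, $\kappa\le q\eta+\zeta$ and $Qq\le s/b^t$,
\[
y\le\sigma_*/b^t+Q(q-1)\zeta\le.028.
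\]
The average of $\delta_T$ over the sets of a given size decreases with the size. So for $z\le w$, the ratio $zG'(z)/G(z)$ is at most its value when all $\delta_T$ are equal. That value is at most $\frac12/(1-e^{-1/2})<1.271$. Integrating gives $G(w)\le(1+w)^{1.271}G$, so $\varepsilon\le1.3G$. The bound on $\mu$ follows from \eqref{eq:GD}.

Let $j=t+1$ be the first point of $Y$. By (S2), $\beta=a(1+w\mu-\E[\Phi\mid j\in B])$. For $i\in L$ and $T\not\ni i$, shiftedness and (S2) give
\[
\E[\varphi_T\mid j\in B]\ge\E[\varphi_{T\cup\{i\}}\mid j\notin B]\ge\delta_{T\cup\{i\}}.
\]
Multiply by $w^{|T|}$, sum over $T$ and average over $i$. This yields $\E[\Phi\mid j\in B]\ge G'(w)/t$. By convexity $\varepsilon\le G'(w)/q$, so $\E[\Phi\mid j\in B]\ge2\varepsilon\ge2\mu-.056$. This gives the third bound on $\beta$ when $\mu\ge0$; for $\mu<0$ it follows from $\Phi\ge0$.

For the other two, let $\alpha=\Pr(B\in\F\mid j\in B)$. Since $\Phi\ge\varphi_\emptyset$, we have $\beta\le a(w\mu+\alpha)$. Take random disjoint $(m-1)$-sets $B_1,\ldots,B_s$ in $[n]\setminus[t+1]$. They leave $2c$ points of this set unused. Call $B_k$ good if adding any two unused points gives a member of $\F$. By (S3), all $B_k$ are good with probability at least $1-s\eta/b^{t+1}$.

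The sets $I_i=\{k:B_k\cup\{i\}\in\F\}$ satisfy $I_1\supseteq\cdots\supseteq I_{t+1}$. If all $B_k$ are good, these sets have no system of distinct representatives, since the other $c$ sets $B_k$ would complete an $s$-matching. Hence $|I_{t+1-k}|\le k$ for some $0\le k\le t$, and
\[
\sum_{i\le t}(s-|I_i|)\ge k(s-k)\ge(s-t)|I_{t+1}|.
\]
Taking expectations gives $\Delta/b\ge(s-t)(\alpha-s\eta/b^{t+1})$. Now use $\Delta/b\le sG$, \eqref{eq:GD} and $1/b\le s/(s-t)\le2-w$. We get $\alpha\le(2-w)(x+\gamma_0)$, which is the first bound. The second follows from it because $x\le\mu+.0011$.
\end{proof}

\begin{claim}\label{cl:var}
We have $U\le1.706x+.706w\mu+\min\{.014,\ 3.1\kappa+5.4\eta\}$. If $\mu\ge0$, then $V\ge a(.968\mu-.061)$.
\end{claim}

\begin{proof}
We have $\psi-\varphi\le.65$ when $r\le\sqrt m$, and $\psi-\varphi\le1.72$ always. So \eqref{eq:compare} and the Cauchy--Schwarz inequality give $\E\Psi^2\le Q^2(.65\kappa+1.85\eta)$. Also $Q\eta\le.000605$ by \eqref{eq:eta}, and $\kappa\le8\eta+.001$. Hence $\E\Psi\le.00655$ and $\E\Psi^2\le.0092$.

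On $X$ we have $\Phi=0$, and elsewhere $1\le\Phi^0\le Q$. Since $\E[\Phi-1;\,B\notin X]=x+w\mu$,
\[
U\le x+(Q-1)(x+w\mu+\E\Psi)+\E\Psi^2.
\]
This gives the first assertion. For $\mu\ge0$ it implies $U\le1.811\mu+.016$.

Now choose $S$ with law $\pi$ in Claim~\ref{cl:point}, so that $A$ is a uniform $m$-set in the limit. The mean of $a^t(1+w\Lambda_S)$ is $\E\psi=b^t+\gamma+\kappa$. Thus
\[
\E\Lambda_S=tp+\xi+Q(q-1)(\gamma+\kappa),\qquad\xi:=\frac{(1+pw)^t-1}w-tp\le\frac{.134}{q+3}.
\]
By Claim~\ref{cl:point}, the event $A\in\F$ contributes at least $tp-\sigma-\E(g-t)_+$ to this mean. Using \eqref{eq:budget}, $\kappa\le q\eta+\zeta$ and Claim~\ref{cl:num}, we find
\[
\E[(\Lambda_S)_+;\,A\notin\F]\le\xi+Q\bigl(\sigma_*+(q-1)\zeta\bigr)+\E\Lambda_-\le.034+.0011.
\]
As $\Lambda\le\Lambda_S$, inequality \eqref{eq:compare} yields $\E[\Lambda\Phi^0]\le.0351\,Q\le.06$. Since $\E\Phi^0\ge1-\E\Psi$,
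\[
-\Cov(\Lambda,\Phi^0)\ge.9934\mu-.06.
\]
On the other hand, $-\Cov(\Lambda,\Phi^0)=-(q-1)\sum_{d\ge1}\lambda_d\langle\Phi_d,\Phi_d-\Psi_d\rangle$. By (S2), the term $d=1$ is at most $a\|\Phi_1\|^2=V/a$. The even terms add up to at most $a\|\Psi\|^2/(4q)\le.0003$. The remaining odd terms add up to at most $aU/q^2\le.01368\,U$, because $\Phi$ and $\Phi^0$ both have variance at most $U$. Comparing the two bounds proves the claim.
\end{proof}

Suppose now that $x\ge.15/q$. By (S4) we may apply Lemma~\ref{lem:linear} to $\Lambda_1$. Its second part says that whenever $V>0$, $0<v\le2$ and $v\beta^2\le V$,
\begin{equation}\label{eq:test}
\sqrt{vV}\le\mu+\sqrt{e^v-1-v}\,\rho+.045\sqrt{e^v-1}+.0011.
\end{equation}
We reach a contradiction in each of three cases.

\medskip\noindent\textbf{Case 1.} $x\le.035$.

Here $\mu\le.0755$. From $x\ge.15/q$ we get $\gamma_0\le.21x$, $w\mu\le.58x$, $\zeta\le.016x$ and $1/(q^2x)\le.84$. Hence $\beta\le3x$. Also $s\eta\le x+\gamma_0$ by \eqref{eq:GD}, and $\kappa\le q\eta+\zeta$. So Claims~\ref{cl:coef} and~\ref{cl:var} give $U\le\min\{7x,\ 1.85x+.018\}$.

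Put $l=\log(1/x)$. Since $\Lambda\ge1$ on $X$, Lemma~\ref{lem:linear}(i) and \eqref{eq:spectral} give
\[
1-\mu\le\sqrt{2Vl}+xl+\rho/\sqrt x\le\sqrt{U(2l+.84)}+xl.
\]
For $x\le.004$ we have $7x(2l+.84)\le.34$. On $[.004,.035]$ the function $(1.85x+.018)(2l+.84)$ is increasing, so it is at most $.625$. Finally $xl\le.118$. The right side is therefore below $.91$, while the left side exceeds $.92$.

\medskip\noindent\textbf{Case 2.} $x\ge.035$ and $\mu\le.16$.

Here $x\le.1611$ and $\mu\le\min\{.16,\ 1.3x+.03\}$. Since $\Cov(\Lambda,\mathbf 1_X)\ge x(1-\mu)$,
\[
V+\rho^2\ge\frac{x(1-\mu)^2}{1-x}\ge.784x.
\]
Again $U\le1.85x+.018$. So \eqref{eq:spectral} gives $\rho^2\le.03x$, then $V\ge.75x$, and then
\[
\rho\le\tfrac7{64}\sqrt{1.1x+.018}\le.0168+.267x.
\]
Moreover, $\beta^2\le(2x+.012)^2\le.75x$. We may thus take $v=1$ in \eqref{eq:test}, and obtain
\[
\sqrt{.75x}\le\mu+.0744+.227x.
\]
For $x\le.1$ the right side is at most $1.527x+.1044$. This is below the concave left side at $x=.035$ (where $.158<.162$) and at $x=.1$ (where $.258<.273$), hence throughout. For $x\ge.1$ the right side is below $.272$, and the left side exceeds $.273$.

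\medskip\noindent\textbf{Case 3.} $\mu\ge.16$.

As $\beta\ge0$, Claim~\ref{cl:coef} gives $\mu\le.571$. Put $V_0=.968\mu-.061$, so that $V\ge aV_0$. By \eqref{eq:spectral},
\[
\rho\le\tfrac7{64}\sqrt{.843\mu+.077}\le.0376+.085\mu.
\]
Take $v=v_0/a\le8v_0/7$, with $v_0$ as in the table below. On each interval,
\[
v_0\min\{2\mu+.005,\ 1.056-1.85\mu\}^2\le V_0,
\]
so $v\beta^2\le V$. By convexity it is enough to check this at the endpoints and at $\mu=.273$. Now \eqref{eq:test} says that $\sqrt{v_0V_0}$ is at most the linear function shown.
\[
\begin{array}{c|c|c|c|c}
\text{range of }\mu&v_0&\text{linear function}&\text{left endpoint}&\text{right endpoint}\\\hline
{[.16,.28]}&.66&1.052\mu+.072&.248>.241&.372>.367\\
{[.28,.32]}&.72&1.058\mu+.078&.388>.375&.423>.417\\
{[.32,.571]}&1.15&1.101\mu+.120&.534>.473&.751>.749
\end{array}
\]
The last two columns compare $\sqrt{v_0V_0}$, rounded down, with the linear function, rounded up. Since $\sqrt{v_0V_0}$ is concave in $\mu$, it is the larger one on each whole interval. This contradiction proves Claim~\ref{cl:large}.\qed

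\subsection{Proof of Claim~\ref{cl:small}: Nearly linear levels}\label{sec:small}

Let $s\le8$. We work on $\binom{[n]}m$. Write $g=\E g+\sum_i\beta_i(x_i-p)+R$, where $R$ is the part of degree at least two, and put $W=\|R\|^2$. By \eqref{eq:budget}, \eqref{eq:penalty} and Claim~\ref{cl:num},
\begin{equation}\label{eq:smallbounds}
\E g_-\le\bar\eta,\qquad s\bar\eta\le.03,\qquad-.03\le\gamma\le.001,\qquad\sigma\le\bar W/3\le.006.
\end{equation}

\emph{The nonlinear part.} We show that $W\le\bar W$. For random disjoint $m$-sets $A_1,\ldots,A_s$, put $Z=t-\sum g(A_i)$ and $H=\sum g(A_i)_-$. Then $0\le Z\le t+H$ and $\E Z=s\sigma$. Hence
\[
Z^2\le(t+1)Z+(t+H)(H-1)_+\le(t+1)Z+\tfrac{t+2}2H(H-1).
\]
The eigenvalues of $K$ give
\begin{gather*}
\Var Z=s\sum_{d\ge1}(1+q\lambda_d)\|g_d\|^2\ge s(1-q^{-2})W,\\
\E[g(A_1)_-\,g(A_2)_-]\le(\E g_-)^2+q^{-2}\E g_-^2.
\end{gather*}
It follows that
\begin{align*}
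(1-q^{-2})W&\le(t+1)\sigma+\frac{t+2}2\sum_{k\ge1}\Bigl(2k-2+\frac{2k-1}q+.03\Bigr)\Pr(g\le-k)\\
&\le(t+1)\Bigl(\sigma+\frac{q-1}{16}\eta+(q-1)\sum_{k\ge2}q^k\Pr(g\le-k)\Bigr).
\end{align*}
Now \eqref{eq:budget} and \eqref{eq:penalty} with $z=s-\frac1{16}$ give $W\le\bar W$. In particular, $W\le.017$ and $W\le.113\,pb$.

\emph{The coefficients.} Take a uniform $A\not\ni i$, and obtain $A'$ by replacing a random element of $A$ by $i$. The integer $g(A')-g(A)$ has mean $\beta_i$, and differs from this mean by $R(A')-R(A)$. By the Cauchy--Schwarz inequality its variance is at most $W/(pb)$. Write $\beta_i=k_i+\alpha_i$, with $k_i$ the nearest integer. An integer variable with mean $\beta_i$ has variance at least $|\alpha_i|(1-|\alpha_i|)$. Hence $|\alpha_i|\le.13$. Only boundedly many $k_i$ are nonzero.

By (S4), we may treat the $x_i$ as independent in $E=\sum\alpha_i(x_i-p)$. Let $V=\E E^2$. For a set $I$ of coordinates, put $V_I=pb\sum_{i\in I}\alpha_i^2$, and let $T$ be the change in $E$ when these coordinates are resampled. A translate of $E$ is within mean square $W$ of the integers. The two rounding errors are independent and identically distributed given the other coordinates, so $\E\operatorname{dist}(T,\mathbb Z)^2\le2W$. On the other hand,
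\[
\operatorname{dist}(T,\mathbb Z)^2\ge T^2-\tfrac{27}{16}T^4,\qquad\E T^2=2V_I,\qquad\E T^4\le12V_I^2+2(.13)^2V_I.
\]
Thus $.017\ge.971V_I-10.125V_I^2$, which fails for $V_I\in[.024,.027]$. Adding one coordinate to $I$ raises $V_I$ by less than $.003$. Therefore $V\le.024$.

\emph{The integer part.} Let $\tilde g=k_0+\sum k_ix_i$, with the integer $k_0$ chosen so that $|\E(g-\tilde g)|\le1/2$. The integer variable $g-\tilde g$ has variance $W+V\le.041$. So its mean has absolute value at most $.043$, and $\E(g-\tilde g)^2\le.043$. As $\E\tilde g$ is a multiple of $p$, it equals $tp$, that is, $sk_0+\sum k_i=t$. By \eqref{eq:smallbounds} and $b^t\ge.629$,
\[
\Pr(\tilde g<0)\le.049,\qquad.55\le\Pr(\tilde g=0)\le b^t+.044.
\]
If $k_i<0$ for some $i\ge1$, then switching on $x_i$ shows that $\Pr(\tilde g=0)\le p+.049q<.55$. So $k_i\ge0$ for all $i\ge1$, and $k_0\le0$. If $k_0<0$, then switching off coordinates gives
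\[
|k_0|\Pr(\tilde g=0)=\sum_ik_i\Pr(x_i=1,\ \tilde g=0)\le(t+s|k_0|)\frac{.049}q\le.1|k_0|,
\]
which is again impossible. Hence $k_0=0$ and $\sum k_i=t$. Since $b^{t-1}>b^t+.044$, exactly $t$ of the $k_i$ are nonzero. The function $-g$ is left-decreasing, so by (S2) they are the first $t$. Thus $\tilde g=g_*$.

\emph{The final bound.} Let $f=g-g_*$. Then $\E f^2=W+V+\sigma^2\le V+.0171$. As $f$ is integer-valued, H\"older's inequality gives
\[
V=\E[fE]\le(\E f^2)^{3/4}(\E E^4)^{1/4},\qquad\E E^4\le3V^2+.0169V.
\]
If $V>0$, this means $V^2/(V+.0171)^3\le3+.0169/V$. On $[.01,.024]$ the left side increases and the right side decreases. At $V=.01$ the left side exceeds $5$ and the right side is $4.69$. So $V<.01$, and $\Pr(g\ne g_*)\le\E f^2\le.0271$.\qed

\end{document}
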